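\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ON}{{\mathrm{ON}}}
\newcommand{\OFF}{{\mathrm{OFF}}}

\begin{document}

\title[Optimal conditions for degenerate 1D walks]{Optimal moment conditions for one-dimensional random walks in degenerate dynamical environments}
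\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variable-speed random walk on $\Z$ among space-time ergodic conductances that may be unbounded and may vanish for long stretches of time. We impose a mild upper condition, satisfied whenever the conductances are integrable or independent between edges, and no lower condition. We prove that, in almost every environment, the rescaled walk converges to a Brownian motion with a deterministic variance $\sigma^2\ge0$. Moreover, $\sigma^2\ge1/(6\E T)$, where $T$ is the time an edge needs to accumulate unit conductance. The first moment is optimal; Biskup and Pan required $3+\eps$ moments and bounded conductances. We also find the critical moments for dynamical percolation. In particular, for renewal dynamics the limit is non-degenerate if and only if the OFF-times have a finite moment of order $3/2$.
\end{abstract}

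\maketitle

\section{Definitions and main results}

The subject of this paper is the scaling limit of a nearest-neighbor walk on $\Z$ whose jump rates are random and change with time. The walk is the Markov chain $X=\{X_t\colon t\ge0\}$ generated at time $t$ by
\begin{equation}
L_tf(x):=\sum_{z=\pm1}a_t(x,x+z)\bigl[f(x+z)-f(x)\bigr].
\end{equation}
The conductances $a_t(x,x+1)=a_t(x+1,x)$ are non-negative, and the value zero is allowed. Our standing hypothesis is:

\begin{assumption}\label{ass}
The probability space $(\Omega,\mathcal F,\PP)$ carries a jointly measurable, measure-preserving and ergodic action $\{\tau_{t,x}\}$ of $\R\times\Z$. There is a measurable $b\colon\Omega\to[0,\infty)$ with $a_t(x,x+1)=b\circ\tau_{t,x}$, and $t\mapsto a_t(e)$ is locally integrable for each edge $e$.
\end{assumption}

The chain is then non-explosive in almost every environment; see Section~\ref{sec-steps}. We denote its law when $X_0=x$ by $P_a^x$ and the corresponding expectation by $E_a^x$. Expectation with respect to $\PP$ is written $\E$.

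\begin{definition}
The walk has a quenched scaling limit with variance $\sigma^2\in[0,\infty)$ if, for $\PP$-a.e.\ environment and each $t_0>0$, the law of $t\mapsto n^{-1/2}X_{nt}$ under $P_a^0$ converges on the Skorohod space $D[0,t_0]$ to that of $\sigma W$, with $W$ a standard Brownian motion. If also $\sigma^2>0$, we speak of a Quenched Invariance Principle.
\end{definition}

Two single-edge quantities will be relevant, the accumulation time and the time-averaged conductance:
\begin{equation}
T:=\inf\Bigl\{t\ge0\colon\int_0^ta_s(0,1)\dd s\ge1\Bigr\},
\qquad
\bar a:=\limsup_{t\to\infty}\frac1t\int_0^ta_s(0,1)\dd s.
\end{equation}
By Birkhoff's theorem, $\bar a$ is a.s.\ a limit in $[0,\infty]$.

For positive conductances, Deuschel and Slowik~\cite{DS} obtained a Quenched Invariance Principle under conditions on positive and negative moments. Biskup~\cite{B} reduced these to $\E\,a_0(e)<\infty$ and $\E\,a_0(e)^{-1}<\infty$. Vanishing conductances were treated in dimensions $d\ge2$ by Biskup and Rodriguez~\cite{BR} under a moment condition on $T$, and the question of the minimal such condition in $d=1$ was raised in \cite[Section~2]{B}. The best answer we know of is due to Biskup and Pan~\cite{BP}, who assume $a_t(e)\le1$ and $\E(T^{3+\eps})<\infty$ for some $\eps>0$. (See Andres~\cite{A} for a survey of the area.) Our main result settles this question. It also shows that the existence of the limit requires no lower bound on the conductances.

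\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold along with at least one of the conditions
\begin{enumerate}
\item[(U1)] $\PP(\bar a<\infty)>0$,
\item[(U2)] $\E E_a^0(X_1^2)<\infty$.
\end{enumerate}
Then the walk has a quenched scaling limit. With $1/\infty:=0$ and $1/0:=\infty$, its variance obeys
\begin{equation}\label{bounds}
\frac1{6\,\E T}\le\sigma^2\le\frac2{\E(1/\bar a)}.
\end{equation}
In particular, a Quenched Invariance Principle holds whenever $\E T<\infty$.
\end{theorem}

Condition (U1) follows from $\E\,a_0(e)<\infty$, and $\E T\le4\E\,a_0(e)^{-1}$ by Lemma~\ref{lemma-T}. So Theorem~\ref{main} contains the invariance principles of both \cite{B} and \cite{BP}.

No weaker condition on the law of $T$ gives $\sigma^2>0$. Indeed, any law on $(0,\infty)$ is the law of $T$ in a static i.i.d.\ environment. There $1/\bar a=T$, and so \eqref{bounds} yields $\sigma^2=0$ when $\E T=\infty$. The upper condition cannot be omitted either. If $a_t(e)$ does not depend on $e$, then $X$ is a simple random walk run with the clock $\int_0^ta_s(e)\dd s$. Each of (U1) and (U2) then reduces to $\E\,a_0(e)<\infty$, without which $X_t/\sqrt t$ is not tight. Both examples are taken from~\cite{B}.

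When the edges are independent, (U2) is automatic. To reach $r\ge1$ by time one, the walk must cross $r$ given edges, and so
\[
\E P_a^0(|X_1|\ge r)\le2\Bigl[\E\bigl(1-\e^{-\int_0^1a_t(0,1)\dd t}\bigr)\Bigr]^r.
\]
Hence we get:

\begin{corollary}
Let Assumption~\ref{ass} hold with the processes $t\mapsto a_t(e)$ independent for distinct edges. Then the walk has a quenched scaling limit, and this limit is non-degenerate if $\E T<\infty$.
\end{corollary}

The main example with independent edges is \emph{dynamical percolation}, which we take in the generality of~\cite{BP}. Let $\{(T_i^\OFF,T_i^\ON)\}_{i\in\Z}$ be a sequence of pairs of positive random variables that is stationary under a law $\wt\PP$, with
\[
\lambda^{-1}:=\wt\E(T_0^\OFF+T_0^\ON)<\infty.
\]
The $i$-th cycle of an edge consists of a period of length $T_i^\OFF$ with conductance $0$, followed by a period of length $T_i^\ON$ with conductance $1$. Size-biasing by the length of cycle $0$ and placing the time origin uniformly in that cycle produces a stationary process. Each edge receives an independent copy of it.

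In this setting, \cite{BP} proves a Quenched Invariance Principle when the cycle length has $p>4$ moments and $1/T_0^\ON$ has more than $4(p-1)/(p-4)$ moments, and leaves the critical moments as an open problem. They are identified in:

\begin{theorem}\label{perc}
The walk on dynamical percolation always has a quenched scaling limit. Its variance $\sigma^2$ has the following properties:
\begin{enumerate}
\item[(1)] If $\wt\E\bigl((T_0^\OFF)^2/(T_0^\ON\wedge1)\bigr)<\infty$, then $\sigma^2>0$. Given $p\ge1$ and $q>0$, the conditions
\begin{equation}\label{pq}
\wt\E\bigl((T_0^\OFF)^p\bigr)<\infty\quad\text{and}\quad\wt\E\bigl((T_0^\ON)^{-q}\bigr)<\infty
\end{equation}
guarantee $\sigma^2>0$ if and only if $2/p+1/q\le1$.
\item[(2)] If $\wt\E\bigl((T_0^\OFF)^{3/2}\bigr)=\infty$, then $\sigma^2=0$.
\item[(3)] If the pairs $(T_i^\OFF,T_i^\ON)$ are i.i.d.\ under $\wt\PP$, then
\begin{equation}
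\sigma^2>0\quad\Longleftrightarrow\quad\wt\E\bigl((T_0^\OFF)^{3/2}\bigr)<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

To illustrate this, take $T_i^\ON:=1$. A finite second moment of $T_0^\OFF$ always gives $\sigma^2>0$, and an infinite moment of order $3/2$ always gives $\sigma^2=0$. For every law in between, both outcomes occur. Independent OFF-times give $\sigma^2>0$ by part~(3), while repeating one OFF-time forever gives $\sigma^2=0$ by \eqref{bounds}.

Part~(2) combines Theorem~\ref{main} with the blocking-edge argument from the last lemma of~\cite{BP}. (The arXiv version states that lemma with exponent $1/2$. This is the exponent for the residual OFF-time under $\PP$, and it becomes $3/2$ under $\wt\PP$.) Part~(3) shows that $\E T<\infty$, although optimal as a condition on the law of $T$, is not necessary in every environment. Our proofs are specific to nearest-neighbor, variable-speed walks in one dimension.

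\section{Main steps and technical claims}

In this section we introduce the objects used in the proof and reduce Theorem~\ref{main} to four statements. These are proved in Section~\ref{sec-proofs}.

\subsection{Overall picture}
We work in the framework of Biskup~\cite{B}. One looks for a parabolic coordinate $\psi(t,x)$ that makes $\psi(t,X_t)$ a martingale. The gradient of $\psi$ is an invariant density for a dual random walk, and it is sought as a limit of Abel averages $\varphi_\eps$. The difficulty is that mass can be lost in this limit.

Biskup and Pan~\cite{BP}, using an idea from \cite{BR} and Mourrat and Otto~\cite{MO}, exclude such a loss through an $L^2$-bound on the time increments of $\varphi_\eps$. This is the step that costs three moments of $T$. We use a one-sided pointwise bound instead. Dual mass leaves an edge at a rate proportional to the conductance, so a fixed fraction of it stays until a unit of conductance has accumulated. This costs only one moment.

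The second new ingredient is a dichotomy. Either the dual walk keeps a positive asymptotic jump rate and an invariant density exists, or this rate vanishes and $X$ is subdiffusive in almost every environment. The treatment of the second case is in the spirit of Neveu's criterion~\cite{N} for the existence of invariant measures. In both cases, monotonicity in space turns averaged estimates into pointwise ones. This also gives a short proof of sublinearity of the corrector, without the central limit theorem for the dual walk used in \cite{B,BP}.

\subsection{Main objects}\label{sec-steps}
We label the edge $(x,x+1)$ by $x$ and write $b_t(x):=a_t(x,x+1)$. For a function $F$ on $\Omega$ we set $F(t,x):=F\circ\tau_{t,x}$, and $\Delta f(x):=f(x+1)+f(x-1)-2f(x)$ is the discrete Laplacian. By Poincar\'e recurrence, a.s.\ for every $n$ there is $M<\infty$ such that
\begin{equation}\label{slow}
\int_{-n}^nb_t(x)\dd t\le M\quad\text{for infinitely many $x>0$ and infinitely many $x<0$.}
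\end{equation}
We discard the shift-invariant null set on which this fails.

To construct $X$, give the edges independent Poisson clocks of intensity $b_t(x)\dd t$ and let the walk cross an adjacent edge whenever it rings. By \eqref{slow}, infinitely many edges on either side stay silent during any bounded time interval, so there is no explosion. The walks started from all sites with the same clocks define a permutation of $\Z$, which is inverted by reading the clocks backwards. In particular, the transition probabilities of $X$ are doubly stochastic.

The \emph{dual walk} $Y$ of \cite{B} runs backwards in time and jumps from $x$ to each of $x\pm1$ at rate $b_t(x)$. It follows the steps of a simple random walk, each holding period ending when the integral of $2b_t(x)$ reaches an independent unit exponential (possibly never). It does not explode. Otherwise, by recurrence, infinitely many of the exponentials would be spent at a single site in finite time, contradicting local integrability.

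For $t\le s$, let $\sK(s,y;t,x)$ be the probability that the dual walk started from $y$ at time $s$ is at $x$ at time $t$. This kernel is stochastic and shift covariant, and it obeys the Chapman--Kolmogorov equations. For bounded $f$ with $\Delta f$ finitely supported, Dynkin's formula reads
\begin{equation}\label{dynkin}
\sum_x\sK(s,y;t,x)f(x)=f(y)+\int_t^s\sum_x\sK(s,y;r,x)\,b_r(x)\Delta f(x)\dd r.
\end{equation}
The event of no jump gives
\begin{equation}\label{stay}
\sK(s,x;t,x)\ge\e^{-2\int_t^sb_r(x)\dd r}.
\end{equation}
The operators $\sP_rF:=\sum_yF(r,y)\sK(r,y;0,0)$ form a semigroup on non-negative functions on $\Omega$. Stationarity shows
\begin{equation}\label{adjoint}
\E(G\,\sP_rF)=\E\Bigl(F\sum_x\sK(0,0;-r,x)\,G(-r,x)\Bigr),
\end{equation}
and in particular $\E(\sP_rF)=\E F$.

Next we choose an initial density $w$. Under (U1), we pick $M_0$ with $\PP(\bar a\le M_0)>0$ and set $w:=1_{\{\bar a\le M_0\}}/\PP(\bar a\le M_0)$. Then $\E(bw^2)=\E(\bar aw^2)<\infty$. If only (U2) holds, we set $w:=1$. In both cases $w$ is bounded, invariant under time shifts and of unit mean, and $w\ge1$ on $\{w>0\}$. The limit of its spatial averages is invariant under all shifts and so equals $1$ a.s. For $\eps\in(0,1]$ define
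\begin{equation}
\rho_r:=\sP_rw,\qquad
\varphi_\eps:=\eps\int_0^\infty\e^{-\eps r}\rho_r\dd r,\qquad
D_\eps:=\E(bw\varphi_\eps).
\end{equation}
For $w=1$, these $\varphi_\eps$ are the approximations used in \cite{B,BP}. We have $\E\varphi_\eps=1$ and
\begin{equation}\label{resolvent}
\varphi_\eps=\eps\int_0^r\e^{-\eps s}\rho_s\dd s+\e^{-\eps r}\sP_r\varphi_\eps,\qquad r\ge0.
\end{equation}
Together with \eqref{stay}, this gives the one-sided bound mentioned above. In every environment,
\begin{equation}\label{onesided}
\varphi_\eps(t,x)\ge\e^{-\eps(s-t)-2\int_t^sb_r(x)\dd r}\,\varphi_\eps(s,x),\qquad t\le s.
\end{equation}

\subsection{Statements to be proved}
The hypotheses of Theorem~\ref{main} are in force from here to the end of Section~\ref{sec-proofs}. The first claim refines the energy bound of \cite[Proposition~5.1]{B}.

\begin{proposition}\label{prop-energy}
The family $\{bw\varphi_\eps\colon0<\eps\le1\}$ is uniformly integrable; in particular, $\sup_\eps D_\eps<\infty$. Moreover,
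\begin{equation}\label{energy}
\E(b\varphi_\eps^2)+\frac\eps8\,\E\bigl((\varphi_\eps-w)_+^2\bigr)\le D_\eps.
\end{equation}
\end{proposition}

The next two claims form the dichotomy.

\begin{theorem}\label{thm-pos}
Suppose $D:=\limsup_{\eps\downarrow0}D_\eps>0$. Then there is $\varphi>0$ with $\E\varphi=1$ such that $\sP_r\varphi=\varphi$ a.s.\ for each $r\ge0$ and
\begin{equation}\label{phi-bounds}
\E(b\varphi)=D,\qquad D^2\,\E(1/\bar a)\le\E(b\varphi^2)\le D.
\end{equation}
A Quenched Invariance Principle holds with $\sigma^2=2\E(b\varphi^2)$.
\end{theorem}

\begin{theorem}\label{thm-zero}
Suppose $\lim_{\eps\downarrow0}D_\eps=0$. Then, for $\PP$-a.e.\ environment, $n^{-1/2}\max_{t\le n}|X_t|\to0$ in $P_a^0$-probability.
\end{theorem}

The last claim is the only one that involves $T$. Put $T^*:=\inf\{r\ge0\colon\int_{-r}^0b_s(0)\dd s\ge1\}$, which has the same law as $T$, and $c_0:=(1-\e^{-2})/2$.

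\begin{proposition}\label{prop-T}
Let $\E T<\infty$ and $\eps\ge0$. If $\phi\ge0$ obeys $\sP_r\phi\le\e^{\eps r}\phi$ a.s.\ for each $r\ge0$, then
\begin{equation}
c_0\,\E\bigl(\phi\,\e^{-\eps T^*}\bigr)\le\bigl[\,2\,\E(T)\,\E(b\phi^2)\bigr]^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from the above claims]
Theorems~\ref{thm-pos} and~\ref{thm-zero} give the existence of the scaling limit. The upper bound in \eqref{bounds} is trivial when $\sigma^2=0$. Otherwise \eqref{phi-bounds} yields $\sigma^2\le2D\le2/\E(1/\bar a)$.

For the lower bound we may assume $\E T<\infty$. Put $\kappa_\eps:=1-\e^{-\eps T^*}$. Since $\kappa_\eps^2\le\eps T^*\kappa_\eps$, dominated convergence gives $\E(\kappa_\eps^2)=o(\eps)$. By \eqref{energy},
\[
\E(\varphi_\eps\kappa_\eps)\le\E(w\kappa_\eps)+\bigl[8D_\eps\,\eps^{-1}\E(\kappa_\eps^2)\bigr]^{1/2}\longrightarrow0,
\]
and so $\E(\varphi_\eps\e^{-\eps T^*})\to1$. Proposition~\ref{prop-T} applies to $\varphi_\eps$ by \eqref{resolvent}. With \eqref{energy}, it shows $\liminf_{\eps\downarrow0}D_\eps\ge c_0^2/(2\E T)>0$. We are thus in the situation of Theorem~\ref{thm-pos}. Applying Proposition~\ref{prop-T} again, now to $\varphi$ with $\eps=0$, we get $\sigma^2\ge c_0^2/\E T$. Finally, $c_0^2>1/6$.
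\end{proof}

\section{Proofs of the technical claims}\label{sec-proofs}

\subsection{The dual walk and energy estimates}
We begin in a fixed environment. Given $s>0$ and a finitely supported $m\colon\Z\to[0,\infty)$ of total mass $|m|$, define for $0\le t\le s$
\begin{equation}\label{guv}
\begin{gathered}
g(t,x):=\sum_ym(y)\sK(s,y;t,x),\\
u(t,x):=\sum_{z<x}g(t,z),\qquad v(t,x):=u(t,x)-u(s,x),
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{JE}
\begin{gathered}
J_t(x):=\int_t^sb_r(x)g(r,x)\dd r,\qquad\JJ_t:=\sum_xm(x)J_t(x),\\
\EE_t:=\int_t^s\sum_xb_r(x)g(r,x)^2\dd r.
\end{gathered}
\end{equation}
Note that $\JJ_t<\infty$ and that $u(t,\cdot)$ is non-decreasing with values in $[0,|m|]$.

\begin{lemma}\label{lemma-det}
We have $v(t,x)=J_t(x)-J_t(x-1)$ and $\liminf_{x\to\pm\infty}J_t(x)=0$. The process $\{u(t,X_t)\colon0\le t\le s\}$ is a martingale under each $P_a^z$. Furthermore,
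\begin{equation}\label{det-energy}
\frac12\sum_xv(t,x)^2+\EE_t=\JJ_t\le2\EE_t.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{dynkin} with $f:=1_{(-\infty,x)}$. It says that $\partial_tu+L_tu=0$ for a.e.\ $t$. As $u$ is bounded and $X$ does not explode, $u(t,X_t)$ is a martingale. Since $Y$ does not explode, $\sup_{0\le r\le s}g(r,x)\to0$ as $|x|\to\infty$. Hence $J_t(x)\to0$ along the edges in \eqref{slow}.

For any $j\colon\Z\to\R$ and $x_-<x_+$, summation by parts gives
\begin{multline*}
\sum_{x_-<x\le x_+}v(r,x)\bigl[j(x)-j(x-1)\bigr]
=\sum_{x_-<x<x_+}j(x)\bigl[m(x)-g(r,x)\bigr]\\
+v(r,x_+)j(x_+)-v(r,x_-+1)j(x_-).
\end{multline*}
For $j:=b_r(\cdot)g(r,\cdot)$, the left side equals $-\frac12\partial_r\sum_{x_-<x\le x_+}v(r,x)^2$. Integrate over $r\in[t,s]$. The boundary terms contribute at most $|m|(J_t(x_-)+J_t(x_+))$ in absolute value, so sending $x_\pm\to\pm\infty$ along the edges in \eqref{slow} proves the equality in \eqref{det-energy}.

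Now take $r:=t$ and $j:=J_t$. As $J_t$ and $g$ are non-negative, the same limit gives $\sum_xv(t,x)^2\le\JJ_t$. With the equality just proved, this yields $\JJ_t\le2\EE_t$.
\end{proof}

The upper conditions (U1) and (U2) enter through the following bound on the flux.

\begin{lemma}\label{lemma-flux}
To each $B\in\mathcal F$ one can assign an integrable random variable $\Xi_B\ge0$, with $\E\,\Xi_B\to0$ as $\PP(B)\to0$, such that the following holds. For every integer $s=n\ge1$, every $m$ as above and every $I\subset\Z$,
\begin{equation}\label{flux}
\int_0^n\sum_{x\in I}(bw1_B)(t,x)\,g(t,x)\dd t\le(\EE_0S_B)^{1/2},
\qquad S_B:=\sum_{k=0}^{n-1}\sum_{x\in I}\Xi_B(k,x).
\end{equation}
\end{lemma}

\begin{proof}
Under (U1), take $\Xi_B:=\int_0^1(bw^21_B)(t,0)\dd t$ and use the Cauchy--Schwarz inequality.

Suppose now that (U2) holds and $w=1$. It is enough to treat $n=1$. Indeed, that case extends to arbitrary $m\ge0$ by monotone convergence. We can then apply it on each interval $[k,k+1]$ with data $g(k+1,\cdot)$ and sum over $k$ using Cauchy--Schwarz.

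Define
\[
\Gamma_B(y,x):=\int_0^1\sK(1,y;t,x)\,(b1_B)(t,x)\dd t,\qquad\Gamma:=\Gamma_\Omega.
\]
For $m=1_{\{y\}}$ we have $J_0=\Gamma(y,\cdot)$, and the martingale property gives $u(0,z)=P_a^z(X_1>y)$. (This is Siegmund's duality~\cite{S}.) Lemma~\ref{lemma-det} thus shows
\[
\Gamma(y,z)-\Gamma(y,z-1)=P_a^z(X_1>y)-1_{\{z>y\}}.
\]
Summing over $z$ and using $\liminf_{z\to\pm\infty}\Gamma(y,z)=0$, we get for $x\le y$
\begin{equation}\label{Gamma}
\Gamma(y,x)=\sum_{z\le x}P_a^z(X_1>y),\qquad\Gamma(x,y)=\sum_{z>y}P_a^z(X_1\le x).
\end{equation}
Let $\Lambda$ be the set of edges lying between $X_0$ and $X_1$, and let $\nu:=\sum_zP_a^z$. Then \eqref{Gamma} says that $\nu(x,y\in\Lambda)=\Gamma(y,x)+\Gamma(x,y)$. Writing $m(\Lambda):=\sum_{y\in\Lambda}m(y)$, we obtain from \eqref{det-energy}
\begin{equation}\label{mLambda}
\int m(\Lambda)^2\dd\nu=2\JJ_0\le4\EE_0.
\end{equation}

Put $\theta_B:=\max_{x,y\in\Lambda}\Gamma_B(y,x)/\Gamma(y,x)\in[0,1]$, where $0/0$ and the empty maximum are zero. Then $\Gamma_B(y,x)\le\int1_{\{x,y\in\Lambda\}}\theta_B\dd\nu$. By \eqref{mLambda}, the left side of \eqref{flux} is therefore at most
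\[
\int m(\Lambda)\,|\Lambda\cap I|\,\theta_B\dd\nu
\le\EE_0^{1/2}\Bigl(4\sum_{x\in I}\int1_{\{x\in\Lambda\}}|\Lambda|\,\theta_B^2\dd\nu\Bigr)^{1/2}.
\]
This is \eqref{flux} with $\Xi_B:=4\int1_{\{0\in\Lambda\}}|\Lambda|\,\theta_B^2\dd\nu$. Shifting the starting point of the walk to the origin shows
\[
\E\,\Xi_B=4\,\E E_a^0(X_1^2\,\theta_B^2)<\infty.
\]
If $\PP(B)\to0$, then $\int_0^11_B(t,x)\dd t\to0$ in probability. By local integrability of the conductances, each $\Gamma_B(y,x)$ then tends to zero in probability, and hence so does $\theta_B$. Dominated convergence gives $\E\,\Xi_B\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-energy}]
Take $I:=\{-\ell,\dots,\ell\}$ and $m(x):=w(0,x)1_I(x)$. Let $\rho_r^R:=\sum_{|y|\le R}w(r,y)\sK(r,y;0,0)$, which increases to $\rho_r$ as $R\to\infty$. Since $w$ is invariant under time shifts,
\begin{equation}\label{sandwich}
\rho^R_{s-t}(t,x)\,1_{\{|x|\le\ell-R\}}\le g(t,x)\le\rho_{s-t}(t,x).
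\end{equation}

First let $s=n$ be an integer. For $B=\Omega$, the left side of \eqref{flux} is $\JJ_0\ge\EE_0$. Hence $\EE_0\le S_\Omega$, and for general $B$ the left side is at most $(S_\Omega S_B)^{1/2}$. We take expectations, divide by $2\ell+1$, and let $\ell\to\infty$ and then $R\to\infty$. By \eqref{sandwich} and Cauchy--Schwarz,
\[
\int_0^n\E(bw1_B\,\rho_r)\dd r\le n\,(\E\,\Xi_\Omega\;\E\,\Xi_B)^{1/2}.
\]
For a real upper limit $s$, the same holds with $s+1$ in place of $n$ on the right. Integration against $\eps^2\e^{-\eps s}\dd s$ gives
\[
\E(bw\varphi_\eps1_B)\le(1+\eps)(\E\,\Xi_\Omega\;\E\,\Xi_B)^{1/2},
\]
which proves uniform integrability.

Next, $g(0,x)-m(x)=v(0,x+1)-v(0,x)$, so \eqref{det-energy} implies, for any $s>0$,
\[
\frac18\sum_x\bigl(g(0,x)-m(x)\bigr)_+^2+\EE_0\le\JJ_0.
\]
Both sides are non-decreasing in $g$. The same limiting procedure therefore yields
\[
\frac18\E\bigl((\rho_s-w)_+^2\bigr)+\int_0^s\E(b\rho_r^2)\dd r\le\int_0^s\E(bw\rho_r)\dd r.
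\]
Integrating against $\eps^2\e^{-\eps s}\dd s$ and applying Jensen's inequality, we get \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-pos}}
We will need Tempelman's ergodic theorem (see \cite[Chapter~6]{Kr}). It states that, for a measure-preserving action of $\R\times\Z$ or $\Z^2$, the averages of an integrable function over an increasing sequence of rectangles with both sides tending to infinity converge a.s.\ to its conditional expectation given the invariant $\sigma$-algebra.

Apply this to the rectangles with opposite corners $(0,0)$ and $(\alpha n,\beta\sqrt n)$ for rational $\alpha>0$ and $\beta\ne0$. Taking differences and interpolating by monotonicity, we find that for each integrable $F\ge0$ and each $R>0$, a.s.,
\begin{equation}\label{boxes}
\int_0^t\sum_{x\le z<y}F(s,z)\dd s=t(y-x)\,\E F+o(n^{3/2})
\end{equation}
uniformly in $0\le t\le Rn$ and $-R\sqrt n\le x\le y\le R\sqrt n$.

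\smallskip
\emph{Step 1: The invariant density.}
By Koml\'os' theorem~\cite{Ko}, every $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge a.s. So there are $\eps_i\downarrow0$ such that $D_{\eps_i}\to D$ and $\Phi_k:=\frac1k\sum_{i\le k}\varphi_{\eps_i}$ converges a.s.\ to some $\varphi\ge0$. Fatou's lemma, convexity and Proposition~\ref{prop-energy} give
\[
\E\varphi\le1,\qquad\E(b\varphi^2)\le D,\qquad\E(bw\varphi)=D.
\]
By \eqref{resolvent}, $\sP_r\Phi_k\le\frac1k\sum_{i\le k}\e^{\eps_ir}\varphi_{\eps_i}$, and the right side tends to $\varphi$ a.s. Fatou's lemma yields $\sP_r\varphi\le\varphi$. The two sides have the same finite mean, so $\sP_r\varphi=\varphi$ a.s.

For the rest of this subsection, set $g(t,x):=\sum_y\varphi(n,y)\sK(n,y;t,x)$, where $n\ge t$ is an integer. Almost surely, this does not depend on the choice of $n$. For each fixed $t$ we have $g(t,x)=\varphi(t,x)$ a.s., and so a.s.\ this holds for a.e.\ $t$. By \eqref{stay},
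\begin{equation}\label{g-onesided}
g(t,x)\ge\e^{-2\int_t^sb_r(x)\dd r}g(s,x),\qquad t\le s,
\end{equation}
so $g$ is locally bounded. Writing $j(t,x):=b_t(x)g(t,x)$ and using \eqref{dynkin} with $f:=1_{\{x\}}$, we obtain
\begin{equation}\label{forward}
g(0,x)=g(t,x)+\int_0^t\Delta j(s,x)\dd s,\qquad t\ge0.
\end{equation}

\smallskip
\emph{Step 2: The mean flux.}
By Birkhoff's theorem, $\bar\jmath(x):=\lim_{t\to\infty}\frac1t\int_0^tj(s,x)\dd s$ exists a.s.\ in $[0,\infty]$, and $\E(w\,\bar\jmath(0))=D$. In particular, $\bar\jmath(x)$ is finite at the sites where $w(0,x)>0$, and such sites exist a.s. Since $g(t,x)/t\to0$ in probability, \eqref{forward} gives
\[
2\bar\jmath(x)=\bar\jmath(x+1)+\bar\jmath(x-1).
\]
Thus $\bar\jmath$ is finite everywhere. Being non-negative and harmonic, it is constant in $x$. It is then invariant under all shifts, and so $\bar\jmath=D$ a.s. This proves $\E(b\varphi)=D$.

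By Cauchy--Schwarz, the time average of $b\varphi^2$ is at least $D^2/\bar a$. Taking expectations completes the proof of \eqref{phi-bounds}. As $\bar\jmath(0)>0$, we also get $\int_0^\infty b_t(0)\dd t>0$ and, by \eqref{g-onesided}, $\varphi>0$ a.s.

For $M\ge1$, the function $\eps\int_0^\infty\e^{-\eps r}\sP_r(w\wedge M\varphi)\dd r$ is bounded by both $\varphi_\eps$ and $M\varphi$, and its mean is $\E(w\wedge M\varphi)$. Hence $\E(\Phi_k\wedge M\varphi)\ge\E(w\wedge M\varphi)$. Letting $k\to\infty$ and then $M\to\infty$ shows $\E\varphi=1$.

\smallskip
\emph{Step 3: Sublinearity of the corrector.}
Define $\psi(0,\cdot)$ by $\psi(0,0):=0$ and $\psi(0,x+1)-\psi(0,x):=g(0,x)$, and let
\begin{equation}\label{psi}
\psi(t,x):=\psi(0,x)-\int_0^t\bigl[j(s,x)-j(s,x-1)\bigr]\dd s.
\end{equation}
By \eqref{forward}, $\psi(t,x+1)-\psi(t,x)=g(t,x)$. Therefore $\psi(t,\cdot)$ is non-decreasing and $\partial_t\psi+L_t\psi=0$ for a.e.\ $t$. We claim that, for each $R>0$,
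\begin{equation}\label{sublinear}
\sup_{0\le t\le Rn}\ \max_{|x|\le R\sqrt n}|\psi(t,x)-x|=o(\sqrt n)\quad\text{a.s.}
\end{equation}

The limit $\gamma:=\lim_{|x|\to\infty}\psi(0,x)/x$ exists a.s.\ by Birkhoff's theorem and has mean $\E\varphi=1$. For fixed $t$, the sequence $x\mapsto\psi(t,x)-\psi(0,x)$ is stationary and integrable, hence $o(|x|)$. So $\gamma$ is invariant under time shifts as well as space shifts, and $\gamma=1$ a.s.

Fix $\delta>0$, let $\ell:=\lfloor\delta\sqrt n\rfloor$ and put $\Psi(t,x):=\ell^{-2}\sum_{y,z=0}^{\ell-1}\psi(t,x+y+z)$. Summing \eqref{psi} gives
\[
\Psi(t,x)-\Psi(0,x)=\frac1{\ell^2}\int_0^t\sum_{y=0}^{\ell-1}\bigl[j(s,x+y-1)-j(s,x+y+\ell-1)\bigr]\dd s.
\]
The right side compares the integrals of $b\varphi$ over two congruent boxes, so it is $o(\sqrt n)$ by \eqref{boxes}. As $\gamma=1$, we conclude that $\Psi(t,x)=x+\ell+o(\sqrt n)$ uniformly in $t\le Rn$ and $|x|\le(R+2\delta)\sqrt n$. Monotonicity gives
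\[
\Psi(t,x-2\ell)\le\psi(t,x)\le\Psi(t,x).
\]
The left side of \eqref{sublinear} is thus at most $\delta\sqrt n+o(\sqrt n)$. Since $\delta$ was arbitrary, \eqref{sublinear} follows.

\smallskip
\emph{Step 4: Convergence.}
What remains is the usual martingale argument; cf.\ \cite[Section~3]{B}. Since the kernel of $X$ is doubly stochastic, $\PP$ is stationary for the Markov process $t\mapsto\tau_{t,X_t}\omega$. To see that this process is ergodic, let $A$ be an invariant set for it. As $P_a^0(X_t=0)>0$, we have $1_A(t,0)=1_A$ a.s.\ for each $t\ge0$. On $\{\int_0^tb_s(0)\dd s>0\}$ we also have $P_a^0(X_t=1)>0$, and so $1_A(0,1)=1_A(t,1)=1_A$ a.s.\ there. By Step~2, these events increase to a set of full measure. Hence $A$ is invariant under all shifts and thus trivial.

The process $N_t:=\psi(t,X_t)$ is a locally square-integrable martingale under $P_a^0$. For $M\ge0$, the sum of the squares of its jumps of size greater than $M$ has compensator
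\[
\int_0^t\Theta_M(s,X_s)\dd s,\qquad\Theta_M:=\sum_{x=-1,0}\bigl(b\varphi^21_{\{\varphi>M\}}\bigr)(0,x).
\]
By the ergodic theorem, $\langle N\rangle_t/t\to\E\Theta_0=2\E(b\varphi^2)=:\sigma^2$ a.s. This is finite and positive by \eqref{phi-bounds}. Since $\E\Theta_M\downarrow0$ as $M\to\infty$, we also get the Lindeberg condition
\[
\frac1n\int_0^{nt}\Theta_{\delta\sqrt n}(s,X_s)\dd s\longrightarrow0\quad\text{a.s.},\qquad\delta,t>0.
\]
These are the two hypotheses of the martingale functional central limit theorem \cite[Theorem~5.1(a)]{H}. So $t\mapsto n^{-1/2}N_{nt}$ converges in law to $\sigma W$ in a.e.\ environment.

By \eqref{sublinear}, $|X_t-N_t|=o(\sqrt n)$ uniformly in $t\le nt_0$, up to and including the exit time of $X$ from $(-R\sqrt n,R\sqrt n)$. For large $n$, an exit by time $nt_0$ forces $\sup_{t\le nt_0}|N_t|\ge R\sqrt n/2$. The probability of this tends to zero as $n\to\infty$ followed by $R\to\infty$. Hence $X$ has the same scaling limit as $N$.\qed

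\subsection{Proof of Theorem~\ref{thm-zero}}
The hypothesis is a statement about averages over the environment. We first turn it into a bound that holds in every environment.

\smallskip
\emph{Step 1: A set on which the dual walk rarely jumps.}
Fix $M,\eta>0$ and $\eps\in(0,1]$. Let $F:=bw1_{\{b\le M\}}$ and
\[
U:=\eps\int_0^\infty\e^{-\eps r}\sum_x\sK(0,0;-r,x)F(-r,x)\dd r.
\]
Define $A:=\{U\le\eta\}$ and $B:=\{b>M\}\cup(\{w>0\}\smallsetminus A)$. By \eqref{adjoint}, $\E(wU)=\E(F\varphi_\eps)\le D_\eps$. Therefore
\begin{equation}\label{split}
bw\le F1_A+bw1_B\quad\text{and}\quad\PP(B)\le\PP(b>M)+D_\eps/\eta.
\end{equation}
For $t'<t$, the Markov property and \eqref{stay} show
\[
|U(t,x)-U(t',x)|\le\|F\|_\infty\Bigl(\eps(t-t')+2\int_{t'}^tb_r(x)\dd r\Bigr),
\]
so $U(\cdot,x)$ is continuous.

Start the dual walk at an arbitrary point $(t,x)$. Let $Y_r$ be its (right-continuous) position at time $t-r$, and write $E_Y$ for the expectation. Let $\zeta$ be the first $r$ with $U(t-r,Y_r)\le\eta$. By continuity, $U(t-\zeta,Y_\zeta)\le\eta$ when $\zeta<\infty$. The strong Markov property then gives, as in the classical maximum principle for potentials,
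\[
\eps\,E_Y\int_0^\infty\e^{-\eps r}(F1_A)(t-r,Y_r)\dd r\le E_Y\bigl(U(t-\zeta,Y_\zeta)1_{\{\zeta<\infty\}}\bigr)\le\eta.
\]
So the expected integral of $F1_A$ over a time interval of length $1/\eps$ is at most $\e\eta/\eps$, whatever the starting point. Covering $[0,n]$ by such intervals, we get
\begin{equation}\label{occupation}
E_Y\int_0^n(F1_A)(t-r,Y_r)\dd r\le\e\eta\,(n+1/\eps).
\end{equation}

\smallskip
\emph{Step 2: The flux is negligible.}
Fix $\delta>0$ and let $\ell:=\lfloor\delta\sqrt n\rfloor$. We use the notation \eqref{guv}--\eqref{JE} with $s:=n$, $I:=\{\ell,\dots,2\ell-1\}$ and $m(x):=w(0,x)1_I(x)$. Note that $|m|/\ell\to1$ a.s. From \eqref{split}, \eqref{occupation}, \eqref{flux} and $\EE_0\le\JJ_0$ we get
\[
\JJ_0\le\e\eta\,(n+1/\eps)|m|+\tfrac12\JJ_0+\tfrac12S_B.
\]
By Tempelman's theorem for the action of $\Z^2$, the ratio $S_B/(n\ell)$ converges a.s.\ to a random variable with mean $\E\,\Xi_B$. Consequently,
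\[
\E\Bigl(\limsup_{n\to\infty}\frac{\JJ_0}{n\ell}\Bigr)\le2\e\eta+\E\,\Xi_B.
\]
The left side does not depend on $\eps$, $M$ or $\eta$. As $\eps\downarrow0$ and $M\to\infty$, we have $\PP(B)\to0$ by \eqref{split}, and thus $\E\,\Xi_B\to0$. Letting $\eta\downarrow0$ afterwards, we conclude that $\JJ_0=o(\ell^3)$ a.s.

\smallskip
\emph{Step 3: Confinement.}
Since $\JJ_t\le\JJ_0$, \eqref{det-energy} now gives $\sup_{t\le n}\sum_xv(t,x)^2=o(\ell^3)$. We have $u(n,x)=0$ for $x\le\ell$ and $u(n,x)=|m|$ for $x\ge2\ell$. Monotonicity of $u(t,\cdot)$ therefore implies
\[
\ell\,u(0,0)^2\le\sum_{x=1}^\ell v(0,x)^2
\quad\text{and}\quad
\ell\,\bigl(|m|-u(t,3\ell)\bigr)^2\le\sum_{x=2\ell+1}^{3\ell}v(t,x)^2.
\]
So $u(0,0)=o(\ell)$, while $u(t,3\ell)=\ell+o(\ell)$ uniformly in $t\le n$. Optional stopping of the non-negative martingale $u(t,X_t)$ yields
\[
P_a^0\Bigl(\max_{t\le n}X_t\ge3\ell\Bigr)\le\frac{u(0,0)}{\inf_{t\le n}u(t,3\ell)}\longrightarrow0\quad\text{a.s.}
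\]
The minimum is handled in the same way, with $I:=\{-2\ell,\dots,-\ell-1\}$ and the martingale $|m|-u(t,X_t)$. Taking $\delta\downarrow0$ along a sequence finishes the proof.\qed

\subsection{The accumulation time}
It remains to bring $T$ into play.

\begin{proof}[Proof of Proposition~\ref{prop-T}]
Write $\beta(s,t):=\int_s^tb_r(0)\dd r$. By \eqref{stay} and Fubini's theorem, a.s.\ we have $\phi(-r,0)\ge\e^{-\eps r-2\beta(-r,0)}\phi$ for a.e.\ $r\ge0$. Multiply by $b_{-r}(0)$ and integrate up to $T^*$. As $\int_0^1\e^{-2y}\dd y=c_0$, this gives
\[
c_0\,\phi\,\e^{-\eps T^*}\le\int_0^\infty(b\phi)(-r,0)\,1_{\{\beta(-r,0)<1\}}\dd r.
\]
Under expectation, we shift the integrand by $r$ in time and use $\{\beta(0,r)<1\}=\{T>r\}$. Thus
\[
c_0\,\E(\phi\,\e^{-\eps T^*})\le\E(b\phi T)\le\bigl[\E(b\phi^2)\,\E(bT^2)\bigr]^{1/2}.
\]
The weight $b$ absorbs one power of $T$. Indeed, another shift shows
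\begin{align*}
\E(bT^2)&=2\int_0^\infty\!\!\int_0^\infty\E\bigl(b\,1_{\{\beta(0,s+r)<1\}}\bigr)\dd s\dd r
=2\,\E\int_0^\infty\!\!\int_0^\infty b_{-s}(0)\,1_{\{\beta(-s,r)<1\}}\dd s\dd r\\
&\le2\,\E\Bigl(T\int_0^{T^*}b_{-s}(0)\dd s\Bigr)=2\,\E T.
\end{align*}
The claim follows.
\end{proof}

This completes the proof of Theorem~\ref{main}. The next lemma is a convenient way to check that $\E T<\infty$.

\begin{lemma}\label{lemma-T}
Let $\hat b\ge0$ be a random variable and $c>0$ a constant such that, for each $r>0$, $\int_0^r\hat b(t,0)\dd t\le c$ on $\{T>r\}$. Then $\E T\le4c\,\E(1/\hat b)$. In particular, $\E T\le4\E(1/b)$.
\end{lemma}

\begin{proof}
On $\{T>r\}$, the bound $\hat b(t,0)\le2c/r$ holds on at least half of $[0,r]$. Hence $\PP(T>r)\le2\PP(2c/\hat b\ge r)$. Now integrate over $r$.
\end{proof}

\section{Random walk on dynamical percolation}

Dynamical percolation is i.i.d.\ in space and therefore ergodic. As $b\le1$, Theorem~\ref{main} applies and we may take $w=1$. Throughout this section we abbreviate $\xi:=T_0^\OFF$ and $\xi':=T_0^\ON$.

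\begin{proof}[Proof of Theorem~\ref{perc}(1)]
Let $\hat b(t,0)$ equal $(T_i^\ON\wedge1)/T_i^\OFF$ during the $i$-th OFF-period of edge $0$, and $1$ during its ON-periods. Each OFF-period that meets $[0,r]$, except possibly the last one, is followed by an ON-period contained in $[0,r]$. Therefore
\[
\int_0^r\hat b(t,0)\dd t\le1+2\int_0^rb_t(0)\dd t.
\]
Lemma~\ref{lemma-T} with $c=3$ gives
\[
\E T\le12\,\E(1/\hat b)=12\lambda\,\wt\E\Bigl(\frac{\xi^2}{\xi'\wedge1}+\xi'\Bigr).
\]
The first claim now follows from Theorem~\ref{main}. By H\"older's inequality, it covers \eqref{pq} whenever $2/p+1/q\le1$.

If $2/p+1/q>1$, pick a random variable $V\ge1$ with finite mean and no finite moment of higher order. Set $T_i^\OFF:=V^{1/p}$ and $T_i^\ON:=V^{-1/q}$ for all $i$. Then \eqref{pq} holds, but
\[
\E(1/\bar a)=\lambda\,\wt\E\bigl((\xi+\xi')^2/\xi'\bigr)\ge\lambda\,\wt\E\bigl(V^{2/p+1/q}\bigr)=\infty.
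\]
So $\sigma^2=0$ by \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perc}(2)]
The times $H_x:=\inf\{t\ge0\colon b_t(x)=1\}$ are i.i.d.\ under $\PP$ with $\E(H_0^{1/2})=\frac23\lambda\,\wt\E(\xi^{3/2})=\infty$. By the second Borel--Cantelli lemma, a.s.\ $H_x>x^2$ for infinitely many $x\ge1$. For these $x$ and $n:=x^2$, we have $P_a^0(X_n\le\sqrt n)=1$. Since the scaling limit exists, $\sigma W_1\le1$ a.s. This forces $\sigma=0$.
\end{proof}

For the last part we will use:

\begin{lemma}\label{lemma-reversal}
The variance $\sigma^2$ does not change when $b_t(x)$ is replaced by $b_{-t}(x)$.
\end{lemma}

\begin{proof}
Theorem~\ref{main} applies to both environments. Reading the clocks backwards, we see that the walk in the reversed environment moves from $(0,0)$ to $(t,x)$ with the same probability as the original walk moves from $(-t,x)$ to $(0,0)$. By stationarity, the latter probability has mean $\E P_a^0(X_t=-x)$. The averaged laws of $X_t$ thus agree up to a reflection, and so do their Gaussian limits.
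\end{proof}

The exponent $3/2$ arises as follows. An edge that has been closed for time $t$ can only have collected dual mass from a distance of order $\sqrt t$. Under renewal dynamics, the mass available there is independent of how long the closure lasts. An OFF-period of length $\xi$ thus holds a time-integrated mass of order at most $\xi+\xi^{3/2}$.

\begin{proof}[Proof of Theorem~\ref{perc}(3)]
In view of part~(2), we assume $\wt\E(\xi^{3/2})<\infty$. By Lemma~\ref{lemma-reversal} and Theorem~\ref{thm-pos}, it suffices to prove $\liminf_{\eps\downarrow0}D_\eps>0$ for the reversed environment, in which we work from now on.

Extend $\wt\PP$ to a law of the whole environment as follows. Edge $0$ runs through its cycles in reversed order, being OFF on $(-\xi,0)$ and ON on $(-\xi-\xi',-\xi)$. The other edges are stationary, independent of each other and of edge $0$. The definition of $\PP$ by size-biasing then reads
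\begin{equation}\label{palm}
\E F=\lambda\,\wt\E\int_0^{\xi+\xi'}F(-t,0)\dd t,\qquad F\ge0.
\end{equation}
The variable $\varphi_\eps(0,y)$ depends only on the conductances at positive times. As the cycles are i.i.d., it is independent of $(\xi,\xi')$ under $\wt\PP$. By \eqref{onesided}, $\varphi_\eps(-t,y)\ge\e^{-3t}\varphi_\eps(0,y)$. Using \eqref{palm} with $F:=\varphi_\eps(0,y)$, we obtain
\begin{equation}\label{palm-mean}
\wt\E\,\varphi_\eps(0,y)\le C_1:=\Bigl(\lambda\,\wt\E\int_0^{\xi+\xi'}\e^{-3t}\dd t\Bigr)^{-1},\qquad y\in\Z,\ \eps\in(0,1].
\end{equation}

Since $b\le1$, the dual walk is a martingale whose variance after time $r$ is at most $2r$. By Chebyshev's inequality,
\[
\sK(s,y;s-r,0)\le k_t(y):=\min\{1,2t/y^2\},\qquad0\le r\le t,
\]
where $k_t(0):=1$. Note that $\sum_yk_t(y)\le1+6\sqrt t$. The identity \eqref{resolvent} now gives
\[
\varphi_\eps(-t,0)\le\sum_yk_t(y)\bigl(1+\varphi_\eps(0,y)\bigr).
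\]
Combining this with \eqref{palm-mean} and independence, we get
\begin{equation}\label{trap}
\wt\E\Bigl(\int_0^\xi\varphi_\eps(-t,0)\dd t\,\Big|\,\xi,\xi'\Bigr)\le(1+C_1)\bigl(\xi+4\xi^{3/2}\bigr).
\end{equation}

Let $G:=\{\xi\le M,\ \xi'\ge1/M\}$. The right side of \eqref{trap} is integrable and does not involve $\eps$. So we can choose $M\ge1$ such that, for all $\eps\in(0,1]$,
\begin{equation}\label{bad}
\lambda\,\wt\E\Bigl(1_{G^{\mathrm c}}\int_0^\xi\varphi_\eps(-t,0)\dd t\Bigr)\le\frac12.
\end{equation}
Now let $\eps\le1/(M+1)$. On $G$, for $0<t<\xi<s<\xi+1/M$, the bound \eqref{onesided} gives $\varphi_\eps(-t,0)\le\e^3\varphi_\eps(-s,0)$. Averaging over $s$ and integrating over $t$, we find
\begin{equation}\label{good}
\lambda\,\wt\E\Bigl(1_G\int_0^\xi\varphi_\eps(-t,0)\dd t\Bigr)
\le\e^3M^2\,\lambda\,\wt\E\int_\xi^{\xi+\xi'}\varphi_\eps(-s,0)\dd s=\e^3M^2D_\eps,
\end{equation}
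where the equality is \eqref{palm} with $F:=b\varphi_\eps$.

By \eqref{palm} again, the left sides of \eqref{bad} and \eqref{good} add up to $\E((1-b)\varphi_\eps)=1-D_\eps$. Hence $D_\eps\ge\frac12(1+\e^3M^2)^{-1}$ for all small $\eps$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
S.~Andres, \emph{Homogenization theory of random walks in degenerate random environment}, arXiv:2504.06690 (2025).

\bibitem{B}
M.~Biskup, \emph{An invariance principle for one-dimensional random walks among dynamical random conductances}, Electron. J. Probab. \textbf{24} (2019); arXiv:1809.05401.

\bibitem{BP}
M.~Biskup and M.~Pan, \emph{An invariance principle for one-dimensional random walks in degenerate dynamical random environments}, Electron. J. Probab. \textbf{28} (2023), no.~153, 1--18; arXiv:2209.02246.

\bibitem{BR}
M.~Biskup and P.-F.~Rodriguez, \emph{Limit theory for random walks in degenerate time-dependent random environments}, J. Funct. Anal. \textbf{274} (2018), 985--1046.

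\bibitem{DS}
J.-D.~Deuschel and M.~Slowik, \emph{Invariance principle for the one-dimensional dynamic random conductance model under moment conditions}, RIMS K\^oky\^uroku Bessatsu \textbf{B59} (2016), 69--84.

\bibitem{H}
I.~S.~Helland, \emph{Central limit theorems for martingales with discrete or continuous time}, Scand. J. Statist. \textbf{9} (1982), 79--94.

\bibitem{Ko}
J.~Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

\bibitem{Kr}
U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{MO}
J.-C.~Mourrat and F.~Otto, \emph{Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments}, J. Funct. Anal. \textbf{270} (2016), 201--228.

\bibitem{N}
J.~Neveu, \emph{Existence of bounded invariant measures in ergodic theory}, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~2 (1967), 461--472.

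\bibitem{S}
D.~Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab. \textbf{4} (1976), 914--924.

\end{thebibliography}

\end{document}
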